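# Well-spaced points with the optimal exponent in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Sheehy and Velingker compute a τ-well-spaced superset of $n$ points in $\mathbb R^d$ in expected time $2^{O(d)}(n\log n+m)$, where the output size $m$ is within a factor $2^{O(d)}$ of optimal. We give a deterministic algorithm that removes the exponential factor from the $n\log n$ term. It reduces the other exponential factors, in both time and size, to $2^{O(d/\tau^2)}$ times a polynomial. The exponent $d/\tau^2$ is optimal in the worst case, up to a constant factor. For $\tau\approx\sqrt{d/\log d}$ all dependence on $d$ is polynomial. For fixed τ we also compute the exact Delaunay graph of the output, in expected time $2^{O(d)}$ per point.

## 1. Introduction

For a finite set $S$, let $f_S(x)$ be the distance from $x$ to the second nearest point of $S$. This function is 1-Lipschitz, and for $x\in S$ it is the nearest-neighbor distance.

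A finite set $M$ that affinely spans $\mathbb R^d$ is **τ-well-spaced** if every vertex of every Voronoi cell $\mathrm{Vor}_M(y)$ lies within distance $\tau f_M(y)/2$ of $y$. The **Delaunay graph** joins two points when their cells intersect.

The input is a set $P$ of $n\ge2$ points in $\mathbb R^d$, $d\ge2$. Its spread Δ is the ratio of its largest to its smallest pairwise distance. Let $m^*$ be the minimum size of a τ-well-spaced superset of $P$.

### Previous results

Size-optimal meshing goes back to Bern, Eppstein and Gilbert [3] and Ruppert [14]. For fixed $d$ and output size $m$, Hudson, Miller and Phillips [7] obtained time $O(n\log\Delta+m)$. Miller, Phillips and Sheehy [12] obtained $O(n\log n+m)$.

Miller, Sheehy and Velingker [13] gave the best dependence on $d$ that we know of. For fixed $\tau>4$, they compute a superset of size $m\le2^{O(d)}m^*$, and a supergraph of its Delaunay graph of degree $2^{O(d)}$, in expected time $2^{O(d)}(n\log n+m)$. Their only randomized step is the approximate greedy permutation of [6]. Chubet, Sheehy and Sheth [5] have since computed such permutations deterministically in time $2^{O(d)}n\log n$. The exponential factors in these bounds come from volume packing, and their bases do not tend to 1 as τ grows.

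### New results

We use a real RAM with square roots and without the floor function.

**Theorem 1.** For $\tau\ge3$ let
$$K=\tau^4\log(d\tau)\,2^{O(1+d/\tau^2)}.$$
A deterministic algorithm computes a τ-well-spaced set $M\supseteq P$ with
$$|M|\le K\min\{m^*,\ n\log(2\Delta)\}$$
in time
$$d^{O(1)}\,(n\log n+Km^*).$$
All implied constants are absolute, so τ may depend on $d$ and $n$.

Call distinct points $y,y'\in M$ **$C$-near** if their distance is at most $C\min\{f_M(y),f_M(y')\}$.

**Theorem 2.** For each fixed $\tau\ge3$, the set $M$ and the graph of its τ-near pairs can be computed deterministically in time $d^{O(1)}n\log n+2^{O(d)}m^*$. This graph has degree $2^{O(d)}$ and contains the Delaunay graph. The exact Delaunay graph can be extracted from it in expected time $2^{O(d)}|M|$.

**Proposition 3.** If some point of $P$ is interior to $\operatorname{conv}P$, then $m^*\ge e^{d/(2\tau^2)}$. For every multiple $n$ of $2d+1$, there is an input of spread $O(\tau n)$ with $m^*\ge \frac{n}{2d+1}e^{d/(2\tau^2)}$.

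Since $m^*\le m$, Theorem 2 improves the main bound of [13] for every fixed τ in its range. Theorem 1 and Proposition 3 have three further consequences.

- For inputs of spread polynomial in $n$ and τ, the worst-case size and construction time are both $n\,2^{\Theta(d/\tau^2)}$, up to factors polynomial in $d$, τ and $\log n$.
- The threshold for polynomial dependence on $d$ is $\tau=\Theta(\sqrt{d/\log d})$.
- If some input point is interior to $\operatorname{conv}P$, the running time is polynomial in τ and $m^*$, uniformly in $d$.

Our constants are large, so the exponent improves on $2^{O(d)}$ only for large τ. Proposition 3 concerns worst-case size, not the best possible approximation ratio. The graphs in Theorem 2 still cost $2^{O(d)}$ per point. We do not treat the hierarchical relaxation considered in [12, 13].

### Idea of the proof

There are polytopes with $b\,2^{O(d/b)}$ vertices whose inradius is a fraction $\Omega(1/\sqrt b)$ of their circumradius [2, 9]. We place such polytopes around the input at every relevant scale. For aspect ratio $O(\sqrt b)$, points of different polytopes must be separated by a constant fraction of the circumradius. But moving or discarding points at that distance would destroy the much smaller inradius. Also, we cannot afford to search a neighborhood for conflicts.

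We therefore put the centers on a grid perturbed by an error-correcting code. Points of the same scale then either coincide or are well separated. We compensate for the displacement of a center by adding extra vertices at the next scale. Those vertices need compensation in turn, but their supports halve each time, so the process ends after $\log_2 b$ scales.

### Conventions

Let $|x|$ be the Euclidean norm. Unless stated otherwise, distances and inner products refer to the rescaled norm $\|x\|=|x|/\sqrt d$. Thus $\|x\|\le|x|_\infty\le\sqrt d\,\|x\|$, and a unit cube has diameter 1. We normalize the input so that $0\in P$ and $\max_{p\in P}\|p\|=1$.

We use the standard volume bound that a Euclidean ball of radius $O(\sqrt k)$ contains $2^{O(k)}$ points of $\mathbb Z^k$. These points can be enumerated coordinate by coordinate in time $2^{O(k)}$.

Sections 2 and 3 use floors. Section 4 ensures that floors are needed only for numbers of magnitude $d^{O(1)}$, where binary search suffices.

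## 2. A coded grid

We use two classical facts [8, 10].

- *Justesen codes.* For each integer $c_1\ge1$ there are an integer $c_2\ge2$ and $\delta>0$ with the following property. For every $k$, one can encode $c_1k$ bits into $c_2k$ bits, and decode from $\delta k$ errors, in deterministic time $k^{O(1)}$.
- *Reed–Solomon syndromes.* If $2e<k'<2^\ell$, there is a linear map $\mathbb F_{2^\ell}^{k'}\to\mathbb F_{2^\ell}^{2e}$ from whose value any vector with at most $e$ nonzero entries can be recovered. Construction and recovery take deterministic time $2^{O(\ell)}$.

**Lemma 4.** For every integer $\rho\ge1$ there are a power of two $q\ge8$ and $\varepsilon>0$ such that, for every $k\ge1$, there is a map $\sigma:\mathbb Z^k\to\mathbb R^k$ with these properties.

1. The offset $\sigma(z)-z$ lies in $\{1/q,3/q,\dots,(q-1)/q\}^k$. It depends only on $z\bmod 2^L$, where $2^L=O(\sqrt k)$.
2. The point $z$ can be recovered from $\sigma(z)+w+x$ whenever $w\in\mathbb Z^k$, $|w|\le\rho\sqrt k$ and $|x|\le\varepsilon\sqrt k$.

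Evaluation and recovery take deterministic time $k^{O(1)}$.

*Proof.* We combine the classical techniques of concatenation and digit-by-digit coding.

*Step 1: sparse binary vectors.* For $0<\theta<1/4$, we construct a linear map on $\mathbb F_2^k$ with $O(k\theta\log(1/\theta))$ output bits, from which any vector of weight at most $\theta^2k$ can be recovered.

Split the vector into $\lceil k/\ell\rceil\le2k/\ell$ chunks of $\ell=\lceil\log_2(k+1)\rceil$ bits. Greedily choose a maximal subspace of $\mathbb F_2^\ell$ with no nonzero word of weight at most $2\theta\ell$. By maximality, every coset contains a word of weight at most $2\theta\ell$. The quotient map therefore has $O(\ell\theta\log(1/\theta))$ output bits. It is injective on words of weight at most $\theta\ell$.

Output the image of every chunk under this map, together with the Reed–Solomon syndrome of the chunk sequence for $e=\lfloor\theta k/\ell\rfloor$. At most $e$ chunks have weight above $\theta\ell$. Table lookup recovers the other chunks, and the syndrome then corrects the rest. For $\theta\ge1/4$ we use the identity map instead.

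*Step 2: integer vectors.* Put $\rho'=\rho+2$. We construct a string $\chi(z)$ of $O(k)$ bits such that $z$ can be recovered from $\chi(z)$ and any real $y$ with $|y-z|\le\rho'\sqrt k$.

Let $L$ be least with $2^{L-1}>\rho'\sqrt k$. For $0\le i<L$, apply Step 1 with $\theta_i=\rho'2^{1-i}$ to the vector of $i$-th binary digits of $z\bmod2^L$. Let $\chi(z)$ be the concatenation of the results. Their lengths sum to $O(k)$.

Suppose $z\bmod2^i$ is known. Guess each coordinate $z_a$ to be the integer nearest $y_a$ in the known residue class. A guess is wrong only if $|y_a-z_a|\ge2^{i-1}$, which holds for at most $\theta_i^2k$ coordinates. By linearity, Step 1 corrects the $i$-th digits of the guesses, giving $z\bmod 2^{i+1}$. When $i=L$, every guess is right.

*Step 3.* Pad $\chi(z)$ to $c_1k$ bits and apply a Justesen code. Read the result as $k$ digits $g_a\in\{0,\dots,2^{c_2}-1\}$. Set $q=2^{c_2+1}$ and
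$$\sigma(z)_a=z_a+(2g_a+1)/q.$$
Given $y=\sigma(z)+w+x$, the fractional part of $y_a$ reveals $g_a$ unless $|x_a|\ge1/q$. There are at most $q^2\varepsilon^2k$ such coordinates. Choose $\varepsilon\le1$ with $c_2q^2\varepsilon^2\le\delta$. Then we recover $\chi(z)$, and Step 2 recovers $z$. ∎

## 3. A system of directions

Fix $b=2^h\le d$. Halve the coordinate set $[d]$ recursively, as evenly as possible, to depth $h$. Call the resulting sets *blocks*. There are $b$ *leaf* blocks, each of size at most $2d/b$. The other blocks are *internal*.

For a block $I$, let $\sigma_I$ be the map of Lemma 4 on $\mathbb Z^I$ with $\rho=1$. Write $\kappa\ge8$ and $\varepsilon_0$ for its constants $q$ and ε. Put $\mu_I=\lceil\sqrt{d/|I|}\,\rceil$ and
$$D_I=\Big\{\kappa\mu_I\sigma_I(z):\ 3\sqrt{|I|}\le|\sigma_I(z)|\le5\sqrt{|I|}\Big\},$$
extended by zeros to $\mathbb R^d$. Let $D$ be the union of all $D_I$, and let $G$ be the union over leaf blocks. Then
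$$D\subset\mathbb Z^d,\qquad 3\kappa\le\|t\|\le10\kappa\quad(t\in D),\qquad |G|\le b\,2^{O(d/b)}.\tag{1}$$

Let σ be the map of Lemma 4 on $\mathbb Z^d$ with $\rho=10\kappa$. Write $q$ and $\varepsilon_1$ for its constants. Define
$$\Lambda=\sigma(\mathbb Z^d)+D.$$

**Lemma 5.** Let $\varepsilon=\min\{\varepsilon_0,\varepsilon_1,1/q\}$. Distinct points of Λ are more than ε apart. Given $y$, we can find the point of Λ within $\varepsilon/2$ of $y$, if there is one, in time $d^{O(1)}$.

*Proof.* By decodability, distinct values of $\sigma_I$ have Euclidean distance above $\varepsilon_0\sqrt{|I|}$. So distinct vectors of $D_I$ are more than $\varepsilon_0$ apart.

If $I\ne I'$ and $|I|\ge|I'|$, then $|I\setminus I'|\ge|I|/3$. On $I$, every entry of a vector in $D_I$ has magnitude at least $\mu_I$. Hence $D_I$ and $D_{I'}$ are at least $1/\sqrt3$ apart.

Now suppose $\sigma(z)+t$ and $\sigma(z')+t'$ are within ε. Lemma 4 gives $z=z'$, and the preceding bounds give $t=t'$.

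To decode $y$, first recover $z$. Then, for each block $I$, run the decoder of $\sigma_I$ on $(y-\sigma(z))|_I/(\kappa\mu_I)$ and test the resulting candidate. For the correct block, the Euclidean error is at most $\varepsilon_0\sqrt{|I|}$. ∎

Fix an absolute constant λ that is a power of two and satisfies $\lambda>\max\{12\kappa,6/\varepsilon\}$. In particular $q$ divides λ. If $i<j$, then $\lambda^j\Lambda\subset\lambda^i\mathbb Z^d$, whereas every coordinate of a point of $\lambda^i\Lambda$ is at least $\lambda^i/q$ from $\lambda^i\mathbb Z$. Hence the sets $\lambda^j\Lambda$ are pairwise disjoint, and
$$y\in\lambda^i\Lambda,\quad y'\in\lambda^j\Lambda,\quad i\le j,\quad y\ne y'\quad\Longrightarrow\quad\|y-y'\|\ge\varepsilon\lambda^i.\tag{2}$$

### Expansions

For a finite set $W$, define the gauge
$$\gamma_W(x)=\inf\Big\{\sum_{t\in W}a_t:\ x=\sum_{t\in W}a_tt,\ a_t\ge0\Big\}.$$
It is subadditive and positively homogeneous. It can only decrease when $W$ grows.

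Let $x\ne0$ be supported on a block $I$. Put $z=\lfloor4\sqrt{|I|}\,x/|x|\rfloor$ and $t=\kappa\mu_I\sigma_I(z)$. The point $\sigma_I(z)$ lies in the same unit cube as $4\sqrt{|I|}\,x/|x|$. Hence $t\in D_I$ and, with $a=|x|/(4\kappa\mu_I\sqrt{|I|})$,
$$x=at+x',\qquad 0\le a\le\frac{\|x\|}{4\kappa},\qquad\|x'\|\le\frac{\|x\|}4.\tag{3}$$

Define $E_I(x)=\emptyset$ if $x=0$ or $I$ is a leaf. Otherwise let $I_1,I_2$ be the children of $I$, and put
$$E_I(x)=\{t\}\cup E_{I_1}(x'|_{I_1})\cup E_{I_2}(x'|_{I_2}).$$
For $t\in D_I$ with $I$ internal, define its *successors* by
$$\operatorname{succ}(t)=E_{I_1}(t|_{I_1})\cup E_{I_2}(t|_{I_2}).$$

**Lemma 6.**

(a) If $x$ is supported on $I$, then $\gamma_{G\cup E_I(x)}(x)\le\|x\|/(2\kappa)$.

(b) For every $x\in\mathbb R^d$, $\gamma_G(x)\le\sqrt b\,\|x\|/(2\kappa)$.

(c) For $t\in D\setminus G$, $\gamma_{G\cup\operatorname{succ}(t)}(t)\le10$.

(d) Start with $E_{[d]}(x)$ and repeatedly replace every vector by its successors. Nothing remains after $h$ rounds, and fewer than $b^2$ vectors appear in total, counted with multiplicity.

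*Proof.* (a) For a leaf, iterating (3) indefinitely gives total coefficient at most $\frac43\cdot\frac{\|x\|}{4\kappa}$. For an internal block, induction gives at most $\frac{\|x\|}{4\kappa}+2\cdot\frac{\|x\|/4}{2\kappa}=\frac{\|x\|}{2\kappa}$.

(b) Apply (a) to the restrictions of $x$ to the $b$ leaves, and use Cauchy–Schwarz.

(c) Apply (a) to the two halves of $t$, and use (1).

(d) An expansion has at most one vector per internal block, and successors belong to proper sub-blocks. So each vector that appears is determined by a strictly decreasing chain of internal blocks. Such a chain has at most $h$ members. The number of chains is $\sum_{i<h}2^i\cdot2^i<b^2$. ∎

## 4. A tree of scales

We first prove a lower bound on $m^*$ with no dependence on the dimension. It takes the place of the feature-size integral of [14].

**Lemma 7.** Let $0<\beta\le1\le B$. For each $j<0$, let $Y_j\subseteq P$ have pairwise distances at least $\beta_j=\beta\lambda^j$, and suppose $f_P\le B\beta_j$ on $Y_j$. Then
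$$\sum_j|Y_j|=O(n\log B+m^*\log\tau).$$

*Proof.* Let $M^*$ be an optimal superset. We claim that
$$x\in\operatorname{conv}M^*\cap\mathrm{Vor}_{M^*}(y)\quad\Longrightarrow\quad\|x-y\|\le\tau f_{M^*}(y)/2.\tag{4}$$
The cell contains no line. So $x=c+w$, where $c$ is a convex combination of its vertices and $w$ is a recession direction. We have $\langle w,y'-y\rangle\le0$ for all $y'\in M^*$, and hence $\langle w,x-y\rangle\le0$. Therefore $\|x-y\|^2\le\langle c-y,x-y\rangle$, which gives (4).

Consider $p\in Y_j$, and put $r=\beta_j/(20\tau)$. For a given $p$, the case $f_P(p)>r$ occurs at $O(\log(B\tau))$ levels. Since $n\le m^*$, these cases fit within the bound.

Assume $f_P(p)\le r$. As $\operatorname{diam}P\ge1$, there is a point $x\in\operatorname{conv}P$ with $\|x-p\|=2\tau r$. Let $y\in M^*$ be nearest to $x$. Then $\|y-p\|\le4\tau r=\beta_j/5$. Also $\|y-p\|>r$. Otherwise $f_{M^*}(y)\le r$, and (4) would give $\|x-p\|\le\tau r/2+r<2\tau r$.

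Order $M^*$ greedily, so that each point maximizes its distance to its predecessors. Call that distance its *insertion radius*, taken to be infinite for the first point. The points with insertion radius above $r/2$ cover $M^*$ within distance $r/2$. The points covering $p$ and $y$ are distinct, and both are within $\beta_j/4$ of $p$. So the later of the two has insertion radius in $(r/2,\beta_j/2]$. Charge $(p,j)$ to it.

At a single level, distinct $p$ charge distinct points. Each point of $M^*$ is charged at $O(\log\tau)$ levels. ∎

Let $H\ge1$ be the least integer with $\lambda^H\ge\sqrt b$. We use two implementation devices.

**Grouping.** Suppose $P$ has been sorted in each coordinate, and let $g=d^{O(1)}$ be a positive integer. Consider at most $Z$ records $(p,j,x)$, where $Z\ge n$, with
$$p\in P,\qquad |j|\le Z,\qquad x\in(\lambda^j/g)\mathbb Z^d,\qquad |x-p|_\infty\le g\lambda^j.$$
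We can group the records by $(j,x)$ in time $d^{O(1)}Z$, as follows.

For each coordinate $a$, bucket-sort by $j$ and by the rank of $p_a$. Measure in units of $\lambda^j/g$. Start a new run whenever $j$ changes or $p_a$ jumps by more than $2g^2$. Records with equal $(j,x_a)$ lie in the same run, and consecutive values $x_a$ in a run differ by at most $4g^2$. One scan therefore names each value by its run and its integer offset from the first value of the run. Radix-sort the $d$-tuples of names.

**Local origins.** Let $2^L=O(\sqrt d)$ be the period of σ. Every level-$j$ object below has an associated input point and, except at the top, a parent at level $j+1$ whose input point is within $\lambda^{j+1}$. With each object we store a point of $2^L\lambda^{j+H}\mathbb Z^d$ within $d^{O(1)}\lambda^j$ of its input point. Binary search finds it from the parent's stored point, or from 0 at the top.

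Translation by the stored point preserves all level-$j$ grids used below, and preserves $\lambda^i\Lambda$ for $j\le i\le j+H$. Thus all floors are of numbers of magnitude $d^{O(1)}$.

**Lemma 8.** In time $d^{O(1)}(n\log n+m^*\log\tau)$ we can build a rooted tree in which each node $v$ has a level $j\le0$, a scale $s_v=\lambda^j$, and a representative $p_v\in P$. The root has level 0 and representative 0, and children are one level below their parent. Moreover:

- **(T1)** If $u$ is a child of $v$, then $\|p_u-p_v\|\le s_v$.
- **(T2)** Every $p\in P$ represents a node of scale at most $\lambda^{-H-1}f_P(p)$.
- **(T3)** Each cell of the grid $(\lambda^j/4)\mathbb Z^d$ contains the representative of at most one level-$j$ node.
- **(T4)** The number $N$ of nodes is $O(\min\{m^*\log(d\tau),\ n\log(d\Delta)\})$.

*Proof.* As in [6], we start from a hierarchy that is accurate only up to a polynomial in $n$. Put $\omega=d+1$ and $r_j=\lambda^j/(8\omega^2)$.

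Following Chan [4], we use at level $j$ the ω shifted grids $2r_j(a\mathbf1+\omega\mathbb Z^d)$, for $0\le a\le d$. Two points at $\ell_\infty$-distance below $2r_j$ share a cell in one of these grids, because each coordinate separates them in at most one grid.

*Coarse partitions.* Sort $P$ in each coordinate. Cut the gaps between consecutive values, over all coordinates, in decreasing order of length. A *class* is a maximal set of points not yet separated by a cut. Each class has a representative, which is inherited by the part containing it after a split. Process a cut by moving the points on the smaller side of the interval being cut. This takes $O(dn\log(dn))$ time overall.

When $p$ becomes a singleton, record a point $w(p)$ in the other part of its former class. If the current gap has length $g$, that class had diameter at most $ng$, and $f_P(p)\ge g/\sqrt d$. Hence
$$f_P(p)\le\|p-w(p)\|\le n\sqrt d\,f_P(p).\tag{5}$$
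Let $\Pi_j$ be the partition after all gaps of length at least $r_j/n$ have been cut. In $\ell_\infty$, its classes have diameter below $r_j$ and are at least $r_j/n$ apart.

*Lists.* Suppose we have estimates $F$ with $f_P\le F\le\phi f_P$ on $P$. For $j<0$, let $L_j$ consist of the representatives $p$ of $\Pi_j$ with $F(p)\le\phi\lambda^{j+H+2}$. It contains every representative with $f_P(p)\le\lambda^{j+H+2}$. In particular, it contains the representative of every nonsingleton class.

If $p\in L_j$ and $j<-1$, it follows that the representative of its class in $\Pi_{j+1}$ belongs to $L_{j+1}$. Call this the *coarse parent* of $p$. We generate the lists downwards, alongside the cuts, by adding new representatives and discarding points that fail the test. Once a list is empty, all later lists are empty.

*Better estimates.* First form the lists using (5), with $\phi=n\sqrt d$. Lemma 7, with $B=(nd)^{O(1)}$, bounds their total length by $O(n\log(nd)+m^*\log\tau)$. Group the entries by cell in each shifted grid. For each entry and each grid, note one other point in the same cell, if there is one. Let $F'(p)$ be the least distance from $p$ to $w(p)$ or to a point noted for $p$.

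We claim $f_P\le F'\le d^{O(1)}f_P$. Let $p'$ be the nearest neighbor of $p$, and let $j$ be least with $r_j\ge|p-p'|_\infty$. Then $\lambda^j\le8\omega^2\lambda\sqrt d\,f_P(p)$, so it suffices to show $F'(p)\le2\lambda^j$.

This is trivial if $j\ge0$. If the class of $p$ in $\Pi_j$ is not a singleton, it contains $w(p)$, and the bound holds. Otherwise $p$ and the representative of the class of $p'$ are distinct and less than $2r_j$ apart in $\ell_\infty$. Both are in $L_j$, and they share a cell. This proves the claim.

*Thinning.* Form the lists again using $F'$, now with $\phi=d^{O(1)}$. The same length bound holds. At each level, go through the ω shifted grids and then the grid $(\lambda^j/4)\mathbb Z^d$. In each grid, merge the remaining points of every cell into one of them. Each entry ends up merged into a survivor within distance $2r_j\omega^2+\lambda^j/4=\lambda^j/2$.

The survivors are the level-$j$ nodes. The parent of a node is the survivor into which its coarse parent was merged. At level $-1$ it is the root. This gives (T1) and (T3).

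For (T2), take the largest $j$ with $\lambda^{j+H+1}\le f_P(p)$. Then $j<0$, and no other input point is within $\lambda^j$ of $p$. So $p$ belongs to $L_j$ and survives.

Survivors at level $j$ are at least $2r_j/\sqrt d$ apart and have $f_P\le d^{O(1)}\lambda^j$. Lemma 7 gives the first bound in (T4). The second holds because only $O(\log(d\Delta))$ lists are nonempty. ∎

## 5. The construction

Extend the tree above the root by a path of nodes at levels $1,\dots,h+2$, all with representative 0. The highest one is the *outer node*. Define the *center* of a node by
$$c_v=s_v\,\sigma(\lfloor p_v/s_v\rfloor)\quad\text{at levels}\le0,\qquad c_v=0\quad\text{at positive levels}.$$
In both cases $\|c_v-p_v\|\le s_v$.

An *intruder* of a level-$i$ node $v$ is a point of $\lambda^j\Lambda$, for some $i<j\le\min\{i+H,0\}$, that lies within $3\lambda^i$ of $p_v$. Since $\varepsilon\lambda>6$, (2) shows that each node has at most one intruder, and Lemma 5 finds it. An intruder with $j=i+H$ is *banned*. Banning plays the role of snapping in [13].

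The *targets* of $v$ are $p_v$, the centers of its children, and its intruder, if any. All lie within $4s_v$ of $c_v$. For nodes other than the outer node, define from the bottom up
$$W_v=G\ \cup\bigcup_{y\text{ target of }v}E_{[d]}\Big(\frac{y-c_v}{s_v}\Big)\ \cup\bigcup_{u\text{ child of }v}\ \bigcup_{t\in W_u\setminus G}\operatorname{succ}(t).$$
Thus $W_v\subseteq D$. Above level 1 all targets are 0, so Lemma 6(d) gives $W_v=G$ at level $h+1$.

For the outer node, rescale the vectors of each leaf set $D_I$ to norm $10\kappa$, and keep a maximal κ-separated subset. Let $W_v$ be the union of these subsets. By (3), every unit vector supported on a leaf is within $\frac12+\frac1{10}$ of $t/(10\kappa)$, for some $t\in W_v$ supported on that leaf. Iterating gives $\gamma_{W_v}(x)\le\|x\|/(4\kappa)$ for $x$ supported on a leaf. By Lemma 6(b) and its proof, every node therefore satisfies
$$\gamma_{W_v}(x)\le\sqrt b\,\|x\|/(2\kappa)\qquad(x\in\mathbb R^d).\tag{6}$$

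The *cloud* of $v$ is $S_v=c_v+s_vW_v$, and its points have the level of $v$. By (1),
$$2s_v\le\|y-p_v\|\le11\kappa s_v\qquad(y\in S_v).\tag{7}$$
The **Steiner points** are the cloud points that are not banned. The output $M$ consists of $P$ and the Steiner points.

A cloud point of level $j\ge1$ has norm at least $3\kappa\lambda^j$. Input points, banned points and cloud points of lower levels all have norm at most $\lambda^j$. So points of positive level are never banned. Together with (2) and the separation of the sets $W_v$, this also shows:
$$\text{distinct cloud points of levels }i\le j\text{ are at least }\varepsilon\lambda^i\text{ apart.}\tag{8}$$

### Cells are small

Say that $v$ *encloses* $y$ if $\gamma_{W_v}((y-c_v)/s_v)\le1/2$.

**Lemma 9.** Every node encloses its targets and the clouds of its children. If $v$ encloses $y\in M$, then $\mathrm{Vor}_M(y)$ lies within $256\kappa\sqrt b\,s_v$ of $y$.

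*Proof.* Suppose first that $v$ is not the outer node. By Lemma 6(a), a target has gauge at most $4/(2\kappa)\le1/4$. For a point $c_u+s_ut$ in the cloud of a child, Lemma 6(c) gives gauge at most $1/4+10/\lambda\le1/2$. (For $t\in G$, use $\gamma_G(t)\le1$.) For the outer node, the only target is 0, and the child's cloud $\lambda^{h+1}G$ has gauge at most $5/\lambda$.

Now let $v$ enclose $y\in M$. Fix a unit vector ξ and put $A=\max_{t\in W_v}\langle t,\xi\rangle$. Applying (6) to ξ gives $A\ge2\kappa/\sqrt b$. Enclosure gives $\langle y-c_v,\xi\rangle\le s_vA/2$ and $\|y-c_v\|\le5\kappa s_v$. Hence some $y'\in S_v$ satisfies
$$\langle y'-y,\xi\rangle\ge\kappa s_v/\sqrt b,\qquad\|y'-y\|\le15\kappa s_v.$$
If $y'$ is banned, there is an input point within $3\lambda^{-H}s_v\le\kappa s_v/(2\sqrt b)$ of it. In either case, some $y''\in M$ satisfies
$$\langle y''-y,\xi\rangle\ge\kappa s_v/(2\sqrt b),\qquad\|y''-y\|\le16\kappa s_v.$$
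If $y+R\xi\in\mathrm{Vor}_M(y)$, then $2R\langle y''-y,\xi\rangle\le\|y''-y\|^2$. So $R\le256\kappa\sqrt b\,s_v$. ∎

### Each point is enclosed at its own scale

**Lemma 10.** Let $y$ be a cloud point of level $j$ with $\operatorname{dist}(y,P)\le\lambda^i$, where $j-H\le i<j$. Then $y$ is an intruder of a level-$i$ node. Consequently, every Steiner point of level $j$ has $\operatorname{dist}(y,P)>\lambda^{j-H}$.

*Proof.* Necessarily $j\le0$. Let $y\in S_u$, and let $p\in P$ be nearest to $y$. By (7), $p\ne p_u$ and
$$f_P(p)\le\|p-p_u\|\le12\kappa\lambda^j\le\lambda^{j+1}.$$
By (T2), $p$ represents a node of level at most $j-H$. By (T1), the level-$i$ ancestor of that node has its representative within $2\lambda^i$ of $p$, and so within $3\lambda^i$ of $y$. Thus $y$ is its intruder. If $i=j-H$, then $y$ is banned. ∎

**Lemma 11.** Every $y\in M$ that is not in the outer cloud is enclosed by a node of scale $O(f_M(y))$.

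*Proof.* *Input points.* Let $i$ be the lowest level at which $p\in P$ represents a node. That node encloses $p$, so it suffices to show $f_M(p)\ge\lambda^i$.

By (T2), $f_P(p)\ge\lambda^{i+H+1}$. Suppose a Steiner point $y\in S_u$ of level $j$ has $\|y-p\|<\lambda^i$. Lemma 10 gives $j<i+H$. Then (7) gives $\|p-p_u\|<\lambda^{i+H+1}$, so $p_u=p$ and hence $j\ge i$. But now (7) gives $\|y-p\|\ge2\lambda^i$, a contradiction.

*Steiner points.* We first show
$$\operatorname{dist}(y,P)\le(1+11\kappa/\varepsilon)f_M(y).\tag{9}$$
This is clear if the nearest neighbor $y'$ of $y$ is an input point. Otherwise, let $l$ be the lower of the levels of $y$ and $y'$. By (8), $f_M(y)\ge\varepsilon\lambda^l$. By (7), one of $y,y'$ is within $11\kappa\lambda^l$ of $P$. This proves (9).

Let $y\in S_u$ have level $j$, and let $i$ be least with $\lambda^i\ge\operatorname{dist}(y,P)$. By (9), $\lambda^i=O(f_M(y))$. If $i\ge j$, the parent of $u$ encloses $y$ and has scale at most $\lambda^{i+1}$. If $i<j$, Lemma 10 shows that $i>j-H$ and that $y$ is a target of a level-$i$ node. That node encloses $y$. ∎

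Let $\mathcal B$ be the ball of radius $10\kappa\lambda^{h+2}$ about 0. It contains $M$, and the outer cloud lies on its boundary.

**Proposition 12.** There is an absolute constant $C_0\ge3$ such that $M$ is $C_0\sqrt b$-well-spaced. Moreover, for every $y\in M$, the set $\mathrm{Vor}_M(y)\cap\mathcal B$ lies within $C_0\sqrt b\,f_M(y)/2$ of $y$.

*Proof.* For points not in the outer cloud, apply Lemmas 9 and 11. In particular the cell of 0 is bounded, so $M$ spans $\mathbb R^d$.

An outer point $y$ has $f_M(y)\ge\kappa\lambda^{h+2}$, which gives the claim about $\mathcal B$. Let $x$ be a vertex of its cell. The sites nearest to $x$ affinely span $\mathbb R^d$. If they all lay on $\partial\mathcal B$, then $x$ would be 0, which is itself a site. So $x$ also lies in the cell of a non-outer point. Lemma 9 then gives $\|x-y\|\le256\kappa\sqrt b\,\lambda^{h+2}$. ∎

### Proof of Theorem 1 for $\tau\ge C_0$

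Let $b$ be the largest power of two not exceeding $\min\{d,(\tau/C_0)^2\}$. Then $M$ is τ-well-spaced, $b\le\tau^2$, and $d/b=O(1+d/\tau^2)$.

There are $O(N+h)$ targets in total. By Lemma 6(d), each gives rise to fewer than $b^2$ vectors outside $G$, over all nodes. Hence the number of cloud points generated, counted with multiplicity, is
$$O\big((N+h)(b^2+b\,2^{O(d/b)})\big).$$
By (T4), this is at most $K\min\{m^*,n\log(2\Delta)\}$.

Computing $G$ and the outer cloud takes time $d^{O(1)}2^{O(d/b)}$. Each center, intruder, expansion and cloud point costs $d^{O(1)}$. Duplicates and banned points are removed by one grouping of the records $(p_v,j,y)$, where $y$ is a non-outer cloud point or a banned intruder of $v$, and $j$ is the level of $y$. Together with Lemma 8, this gives the stated time. ∎

## 6. Delaunay graphs and small τ

In this section τ and $b$ are constants. Two intersecting Voronoi cells share a vertex. Hence every Delaunay edge of a τ-well-spaced set is τ-near.

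**Lemma 13.** For every constant $C$, the $C$-near pairs of the set $M$ of Section 5 can be listed in time $2^{O(d)}N$. Each point belongs to $2^{O(d)}$ of them.

*Proof.* Assign each Steiner point to a node that generated it, and each input point to the lowest node it represents. If $y$ is assigned to $v$, then $\|y-p_v\|=O(s_v)$ and $f_M(y)=\Theta(s_v)$. For Steiner points this follows from (7), (9) and Lemma 10. For input points it follows from Lemma 9 and the proof of Lemma 11. By (1), each node receives $2^{O(d)}$ points.

For a constant $C'\ge3$, call two level-$j$ nodes *adjacent* if their representatives are within $C'\lambda^j$. A node is adjacent to itself. By (T1) and (T3), each node has $2^{O(d)}$ children and $2^{O(d)}$ adjacent nodes. Adjacent nodes have adjacent parents. So all adjacencies can be computed from the top down in time $2^{O(d)}N$.

The values of $f_M$ on a $C$-near pair differ by a factor of at most $C$, so the levels of their nodes differ by $O(1)$. For large enough $C'$, the higher node is adjacent to the ancestor of the lower node at its level. This yields $2^{O(d)}$ candidate partners per point.

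We may assume $C\ge C_0\sqrt b$. Then the candidates include all Delaunay edges, and hence all nearest neighbors. So we can compute $f_M$ on $M$ and discard the pairs that are not near. ∎

### Proof of Theorem 1 for $3\le\tau<C_0$

Let $M_0$ be the set of Section 5 for $b=1$, and write $f=f_{M_0}$. We use the standard method of greedy packing with a Lipschitz spacing function. Put $\eta=10^{-3}$ and $r(x)=\eta f(x)$.

For $x\in\mathcal B\cap\mathrm{Vor}_{M_0}(y)$, the triangle inequality and Proposition 12 give
$$f(y)/2\le f(x)\le C_0f(y).$$
Hence there is a constant $C\ge C_0$ with the following property:

(∗) If $x,x'\in\mathcal B$ and $\|x-x'\|\le f(x)/2$, then their nearest sites in $M_0$ are equal or $C$-near.

*Candidates.* For each $y\in M_0$, take the points of $y+\frac14\eta^2f(y)\mathbb Z^d$ within $C_0f(y)$ of $y$. Add the radial projections of the nonzero ones onto $\partial\mathcal B$. Keep those that lie in $\mathcal B$ and in the cell of $y$ or of a site $C$-near to $y$. Store each candidate with a cell containing it.

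Every $x\in\mathcal B$ then has a candidate within $\eta r(x)$. If $x\in\partial\mathcal B$, it has such a candidate on $\partial\mathcal B$. These candidates are generated by the site nearest to $x$, and they are kept by (∗).

Each cell stores $2^{O(d)}$ candidates. Testing membership in a cell requires only the Delaunay neighbors of its site. The same is true of evaluating $f$ in the cell, since a second nearest site is a Delaunay neighbor of the nearest. By Lemma 13 and (∗), these operations take time $2^{O(d)}$. So does finding all stored points within $f(x)/2$ of a stored point $x$.

*Selection.* Start with $M=P$, storing each input point in its own cell. First scan the candidates on $\partial\mathcal B$. Then scan those with $\operatorname{dist}(x,\partial\mathcal B)\ge1.01r(x)$. Add $x$ to $M$ whenever $\operatorname{dist}(x,M)\ge r(x)$. The time and the output size are $2^{O(d)}N$. Since $r$ is η-Lipschitz,
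$$f_M(y)\ge r(y)/1.001\qquad(y\in M).$$

*Quality.* After the first scan, every $x\in\partial\mathcal B$ is within $1.002r(x)$ of a site. That site is on $\partial\mathcal B$, because the input points are too far away. Every interior site $y$ satisfies $\|x-y\|\ge1.01r(y)$, which implies $\|x-y\|>1.002r(x)$. So the cells of interior sites miss $\partial\mathcal B$ and lie inside $\mathcal B$. As in Proposition 12, it follows that $M$ spans $\mathbb R^d$ and that all Voronoi vertices lie in $\mathcal B$.

Let $x\in\mathcal B$. If $\operatorname{dist}(x,\partial\mathcal B)\ge1.02r(x)$, then its nearby candidate was scanned, so $\operatorname{dist}(x,M)\le1.002r(x)$. Otherwise let $\bar x$ be the nearest boundary point. There is a site $y\in\partial\mathcal B$ within $1.004r(x)$ of $\bar x$. Since $\langle x-\bar x,y-\bar x\rangle\ge0$,
$$\|x-y\|\le\sqrt{1.02^2+1.004^2}\;r(x)<1.44\,r(x).$$
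So $\operatorname{dist}(x,M)\le1.44r(x)$ throughout $\mathcal B$. For every $y\in M$, it follows that $\mathrm{Vor}_M(y)\cap\mathcal B$ lies within $1.45r(y)<\frac32f_M(y)$ of $y$. Thus $M$ is 3-well-spaced.

Since $\tau<C_0$, we have $2^{O(d)}=2^{O(d/\tau^2)}$. Lemma 8 now gives the size and time bounds, which completes the proof of Theorem 1. ∎

### Proof of Theorem 2

For $\tau\ge C_0$, Lemma 13 gives the graph of τ-near pairs and its degree bound.

For $\tau<C_0$, the midpoint between $y$ and its nearest neighbor lies in $\mathrm{Vor}_M(y)\cap\mathcal B$. Hence $r(y)/1.001\le f_M(y)\le3r(y)$. The values of $f$ at the two ends of a τ-near pair are therefore comparable to each other and to its length. So their nearest sites in $M_0$ are equal or $O(1)$-near. Lemma 13, applied to $M_0$, again yields $2^{O(d)}$ candidate partners per point, which we filter as before.

The graph contains all Delaunay edges, so it describes each cell by $2^{O(d)}$ linear inequalities. A pair $y,y'$ is a Delaunay edge exactly when $\mathrm{Vor}_M(y)$ meets their bisector. This is a linear program. A linear program with $d$ variables and $\ell$ constraints can be solved exactly in expected $O(d^22^d\ell)$ arithmetic operations [11]. Testing all edges takes expected time $2^{O(d)}|M|$. ∎

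## 7. Proof of Proposition 3

Let $M\supseteq P$ be τ-well-spaced, and let $y\in P$ be interior to $\operatorname{conv}P$. Its cell is bounded, so it lies within $\tau f_M(y)/2$ of $y$.

For each unit vector ξ, the ray from $y$ in direction ξ leaves the cell at some distance $R\le\tau f_M(y)/2$, through the bisector of $y$ and some site $y'$. Then
$$2R\langle\xi,y'-y\rangle=\|y'-y\|^2\ge f_M(y)\,\|y'-y\|.$$
So $\|y'-y\|\le\tau f_M(y)$, and the angle between ξ and $y'-y$ has cosine at least $1/\tau$. For a given $y'$, such directions ξ form a spherical cap of normalized measure at most $e^{-d/(2\tau^2)}$ [1, Lemma 2.2]. These caps cover the sphere. Hence at least $e^{d/(2\tau^2)}$ sites lie within $\tau f_M(y)$ of $y$.

For the second claim, use the ordinary Euclidean norm. Take $n/(2d+1)$ translates of $\{0,\pm e_1,\dots,\pm e_d\}$, with centers spaced $3\tau$ apart on a line. Each center has at least $e^{d/(2\tau^2)}$ sites within distance τ, and these balls are disjoint. ∎
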